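\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\inte}{{\rm int}\,}

\begin{document}

\title[Rational mode locking]{Rational mode locking for area-preserving maps with Lipschitz derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E45, 37E30, 37C25}
\keywords{Rotation sets, Mode locking, Brouwer theory, Generating functions}

\begin{abstract}
Let $f$ be an area-preserving diffeomorphism of the $2$-torus, homotopic to the identity, whose rotation set has interior, and let $\rho_0$ be a rational vector. We show that if $Df$ is Lipschitz, then $f$ cannot be a uniform limit both of homeomorphisms whose rotation sets miss $\rho_0$ and of homeomorphisms whose rotation sets contain $\rho_0$ in their interior. This mode locking was known for real-analytic maps and known to fail for homeomorphisms. We also prove it for maps homotopic to a Dehn twist. The proof leads pseudo-orbits around the fixed point set along curves that the map crosses in one direction only. An area estimate shows that almost none of these curves is trapped. The regularity is optimal in the H\"older scale: a generating function yields a counterexample of class $C^{1,\alpha}$ for every $\alpha<1$.
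\end{abstract}
\maketitle

\section{Introduction}

Let $F:\R^2\to\R^2$ be a lift of a homeomorphism of $\T^2=\R^2/\Z^2$ homotopic to the identity, and let $\rho(F)$ be its rotation set. As $F$ varies along a path, a rational vector may pass from the outside of $\rho(F)$ to its interior. In the family studied by Boyland, de Carvalho and Hall \cite{BCH}, rational vectors stay on the boundary of $\rho(F)$ for whole intervals of parameters.

Addas-Zanata and Le Calvez \cite{ALC} asked how general this mode locking is. They proved it for real-analytic area-preserving maps. They also gave two counterexamples: a $C^\infty$ diffeomorphism which does not preserve area, and an area-preserving homeomorphism which is not differentiable. Their result for $C^2$ maps requires an eigenvalue different from $1$ at each periodic point concerned, and for area-preserving maps this excludes every degenerate point. So their work leaves the following question open:

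\vspace{0.3cm}

{\bf (Q)} for which degrees of smoothness between $C^0$ and $C^\omega$ does the preservation of area force rational mode locking?

\vspace{0.3cm}

We answer it in the following terms.

\begin{defi}
\begin{enumerate}
\item For $k\in\Z$, let $\cH_k$ be the space of homeomorphisms $F$ of $\R^2$ such that
$$F(z+(1,0))=F(z)+(1,0),\qquad F(z+(0,1))=F(z)+(k,1),$$
with the uniform distance. They are the lifts of torus maps homotopic to the identity if $k=0$, and to a Dehn twist if $k\neq0$.

\item For $F\in\cH_0$, the rotation set $\rho(F)\subset\R^2$ is the set of limits of sequences $(F^{n_i}(z_i)-z_i)/n_i$ with $n_i\to\infty$. It is compact and convex \cite{MZ}.

\item For $F\in\cH_k$, $k\ne0$, we keep only the second coordinate in this definition and obtain the vertical rotation interval $\rho(F)\subset\R$, see \cite{Do}. It consists of the means of the vertical displacement with respect to the invariant probability measures on $\T^2$. In particular its upper endpoint is upper semicontinuous in $F$.

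\item A rational point $\rho_0$ is \emph{locked} at $F\in\cH_k$ if $F$ has a neighbourhood $\mathcal U\subset\cH_k$ such that either $\rho_0\in\rho(G)$ for all $G\in\mathcal U$, or $\rho_0\notin\inte\rho(G)$ for all $G\in\mathcal U$.
\end{enumerate}
\end{defi}

\begin{theo}\label{main1}
Let $F\in\cH_k$ be an area-preserving diffeomorphism with Lipschitz derivative, and assume that $\rho(F)$ has non-empty interior. Then every rational point is locked at $F$.
\end{theo}

\begin{remark}
The theorem applies to all $C^2$ area-preserving diffeomorphisms whose rotation set has interior. Nothing is assumed about the periodic points, which may be infinitely degenerate or fill open sets. The maps $G\in\mathcal U$ need not be smooth or preserve area.
\end{remark}

\begin{coro}\label{coro}
Let $(F_t)_{t\in[0,1]}$ be a continuous path in $\cH_k$ of area-preserving diffeomorphisms with Lipschitz derivative.
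\begin{itemize}
\item[(i)] Assume that every $\rho(F_t)$ has interior. If a rational point $\rho_0$ lies outside $\rho(F_0)$ and in the interior of $\rho(F_1)$, then $\rho_0\in\partial\rho(F_t)$ for all $t$ in some open interval.
\item[(ii)] Assume that $k\neq0$ and that the vertical displacement of every $F_t$ has zero mean with respect to area. Then $t\mapsto\max\rho(F_t)$ is locally constant on an open and dense set. It has a plateau at each rational number lying strictly between two of its values.
\end{itemize}
\end{coro}

Part (ii) covers the standard-like families $(x+y+t\varphi(x),\,y+t\varphi(x))$, where $\varphi$ is any $1$-periodic $C^2$ function with zero mean. For real-analytic area-preserving twist maps, the locking of these endpoints goes back to \cite{AZ}.

The Lipschitz condition cannot be replaced by any weaker H\"older condition.

\begin{theo}\label{main2}
There is an area-preserving diffeomorphism $F\in\cH_0$, of class $C^{1,\alpha}$ for every $\alpha<1$ and of class $C^\infty$ outside finitely many points modulo $\Z^2$, such that $\rho(F)$ has non-empty interior and
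\begin{itemize}
\item[(i)] $0\notin\rho(F+(0,\epsilon))$ for every $\epsilon>0$;
\item[(ii)] $F$ is a uniform limit of maps $G\in\cH_0$ with $0\in\inte\rho(G)$.
\end{itemize}
\end{theo}

The proof of Theorem \ref{main1} is by contradiction. If $0$ is not locked, then the fixed points of $F$ can be removed, and yet there are closed pseudo-orbits through non-fixed points. As in \cite{ALC}, we lead these pseudo-orbits around the fixed point set and contradict Brouwer theory. In \cite{ALC} the detours come from the local structure of analytic fixed points, which is not available here.

Our construction of them resembles an argument of Addas-Zanata and Salom\~ao \cite{AS}. These authors prolong an arc that the map displaces to one side, and use the invariance of area to exclude that the resulting curve bounds a trapping region. They obtain the initial arc from analyticity. Our curves are the orbits of two vector fields, obtained by slightly tilting the Hamiltonian field of a generating function of $F$. The map crosses them in one direction only. The tilted fields do not preserve area, but we show that their flows distort it by a factor which is bounded for all times. This is the main estimate of the paper. It implies that almost every such curve escapes from the fixed point set.

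The map of Theorem \ref{main2} is built, like the smooth example in \cite{AS}, from a generating function with a sequence of disjoint bumps accumulating at the fixed point set. Its fixed point set is a finite union of trees on the torus. The bumps push single orbits into and out of these trees, in the spirit of Takens' counterexample to the twist theorem \cite{Ta}. All orbits which are not fixed move upwards, but pseudo-orbits can slide down the trees.

\section{Deviation of pseudo-orbits around the fixed point set}\label{secdev}

Throughout this section $F\in\cH_k$ is an area-preserving diffeomorphism with Lipschitz derivative. We write $\Delta(z)=F(z)-z$ and $\Fix=\Fix(F)$, and $V_r$ denotes the open $r$-neighbourhood of $\Fix$. We make two assumptions:
\begin{itemize}
\item[(H1)] $F$ is a uniform limit of maps $F_n\in\cH_k$ without fixed points.
\item[(H2)] For small $r>0$ the components of $V_r$ are bounded.
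\end{itemize}

Let $\Gamma=\Z^2$ if $k=0$ and $\Gamma=\Z\times\{0\}$ otherwise. Then $F$ commutes with $\Gamma$ and $|\Delta|$ is a proper function on $\R^2/\Gamma$. Hence $\Fix/\Gamma$ is compact, and $|\Delta|$ is bounded away from zero outside each $V_r$. Let $K\geq1$ be a Lipschitz constant for $\Delta$, $F$ and $F^{-1}$. The letter $C$ denotes constants depending only on $F$, and $J$ is the rotation by $\pi/2$.

\subsection{Tame chains}

\begin{defi}
Let $\eta=1/(10K)$. A sequence $z_0,\dots,z_n$, $n\ge1$, is an \emph{$\epsilon$-chain} if $|z_{i+1}-F(z_i)|\leq\epsilon$ for all $i$. It is a \emph{tame chain} if
$$|z_{i+1}-F(z_i)|<\eta\,|\Delta(z_{i+1})|\quad\mbox{for all } i.$$
It is \emph{closed} if $z_n=z_0$.
\end{defi}

We use Franks' lemma \cite[Proposition 1.3]{F1}. Let $G$ be an orientation preserving homeomorphism of the plane, and let $U_i$, $i\in\Z/l\Z$, be pairwise disjoint open topological disks. If $G(U_i)\cap U_i=\emptyset$ and $G(U_i)\cap U_{i+1}\neq\emptyset$ for all $i$, then $G$ has a fixed point.

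\begin{lemma}\label{lemtame}
There is no closed tame chain.
\end{lemma}

\begin{proof}
Given such a chain, let $D_i$ be the open disk of centre $z_i$ and radius $\eta|\Delta(z_i)|>0$. Then $F(z_i)\in D_{i+1}$. Suppose that $D_i\cap D_j\ne\emptyset$ and $|\Delta(z_j)|\le|\Delta(z_i)|$. Then $D_i\cup D_j$ lies in the closed disk of centre $z_i$ and radius $3\eta|\Delta(z_i)|$. On this disk $|\Delta|\geq(1-3K\eta)|\Delta(z_i)|>6\eta|\Delta(z_i)|$, so it is disjoint from its image.

Choose $i<j$ with $D_i\cap D_j\neq\emptyset$ and $j-i$ minimal. By the above, $j\geq i+2$. The disks $D_i\cup D_j,D_{i+1},\dots,D_{j-1}$ satisfy the hypotheses of Franks' lemma for $F$, and their closures are disjoint from their images. So they also satisfy these hypotheses for $F_n$ with $n$ large, which contradicts (H1).
\end{proof}

\subsection{The generating vector field}

Along a loop in $\R^2\setminus\Fix$, the field $\Delta$ is homotopic to $F_n-{\rm id}$ for large $n$. So it has index zero. In particular no fixed point is non-degenerate. Since $\det DF=1$, we get $(DF-I)^2=0$ on $\Fix$.

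The midpoint map $m(z)=(z+F(z))/2$ is therefore a local diffeomorphism at every point of $\Fix$, and it is the identity on $\Fix$. By compactness it is a diffeomorphism from a neighbourhood of $\Fix$ onto some $V_{r_0}$. The vector field $W=\Delta\circ m^{-1}$ on $V_{r_0}$ has Lipschitz derivative and vanishes exactly on $\Fix$. Near $\Fix$ it satisfies
\begin{equation}\label{midpoint}
F(z)-z=W\Big(\frac{z+F(z)}2\Big),\qquad C^{-1}|\Delta|\leq|W|\leq C|\Delta|.
\end{equation}
The $1$-form $\langle J\Delta,dm\rangle$ on $\R^2$ has exterior derivative $F^*(dx\wedge dy)-dx\wedge dy=0$, so it is exact. Thus there is a function $g$ on $V_{r_0}$, Poincar\'e's generating function, with
$$\nabla g=JW.$$
Its second derivative is Lipschitz. On $\Fix$ we have $DW=2(DF-I)(DF+I)^{-1}$, hence $(DW)^2=0$. Finally,
\begin{equation}\label{index}
W\mbox{ has index zero along every loop in }V_{r_0}\setminus\Fix .
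\end{equation}

\begin{defi}
All curves are continuous and piecewise $C^1$. A curve $\gamma$ in $V_{r_0}$ has \emph{drift} $a$ if $|\gamma'-W(\gamma)|\leq a|W(\gamma)|^2$. It has \emph{slack} $\mu$ if $|\gamma'-W(\gamma)|\leq\mu|W(\gamma)|$.
\end{defi}

Along a curve with slack $1$ which starts outside $\Fix$, we have
\begin{equation}\label{gronwall}
\Big|\frac{d}{dt}\log|W(\gamma(t))|\Big|\leq C.
\end{equation}

\begin{lemma}\label{lemsteps}
There are $A\geq1$, $0<\mu\leq1/12$ and $0<r_1<r_0$ such that $2A|W|\leq\mu$ on $V_{r_1}$ and the following holds.
\begin{itemize}
\item[(i)] If $z\in V_{r_1}\setminus\Fix$ and $|z'-F(z)|\leq|W(z)|^2$, then $z$ is joined to $z'$ by a curve with drift $A$ and diameter at most $C|W(z)|$.
\item[(ii)] If a curve in $V_{r_1}\setminus\Fix$ has slack $2\mu$ and lasts at least $1/\mu$ units of time, then there is a tame chain from its first point to its last point.
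\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_t$ be the flow of $W$ and put $M=|W(z)|$. We write $o(1)$ for terms which tend to zero uniformly as $z$ approaches $\Fix$. By \eqref{gronwall}, $|W(\phi_t(z))|$ is comparable to $M$ for $0\leq t\leq2$. Expanding \eqref{midpoint} at $z$ and substituting the result into itself, we get
$$\Delta(z)=W+\tfrac12DW\cdot W+\tfrac14(DW)^2\Delta(z)+O(M^2).$$
The second derivative of $t\mapsto\phi_t(z)$ is $DW\cdot W$. It has Lipschitz constant $o(1)M$, because $(DW)^2=o(1)$. Taylor's formula then gives
\begin{equation}\label{close}
|F(z)-\phi_1(z)|=o(1)M.
\end{equation}
Moreover $\nabla g(m(z))$ is orthogonal to $\Delta(z)$. So the expansion of $g$ at the midpoint $m(z)$ yields
\begin{equation}\label{cubic}
|g(F(z))-g(z)|\leq CM^3.
\end{equation}

By \eqref{close}, the function $t\mapsto|F(z)-\phi_t(z)|$ has a local minimum, of size $o(1)M$, at some $\tau$ close to $1$. The segment from $\phi_\tau(z)$ to $F(z)$ is parallel to $\nabla g(\phi_\tau(z))$. Along it, $\nabla g$ varies by $o(1)M$. Since $g(\phi_\tau(z))=g(z)$, we deduce from \eqref{cubic} that $|F(z)-\phi_\tau(z)|\leq CM^2$. The curve
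$$\gamma(t)=\phi_t(z)+\frac t\tau\,(z'-\phi_\tau(z)),\qquad 0\leq t\leq\tau,$$
satisfies $|\gamma'-W(\gamma)|\leq CM^2$. This proves (i), with $A$ depending only on $F$.

For (ii), rescale time by a factor in $[1-\mu,1]$ so that the curve is defined on $[0,n]$ with $n$ an integer. It now has slack $3\mu$. Gronwall's inequality, together with \eqref{midpoint}, \eqref{gronwall} and \eqref{close}, gives
$$|\gamma(i+1)-F(\gamma(i))|\leq(C\mu+o(1))\,|\Delta(\gamma(i+1))|.$$
We choose first $\mu$ and then $r_1$ small enough.
\end{proof}

\subsection{The tilted fields}

On $V_{r_1}$ define
$$W^\pm=W\pm2A|W|\,JW.$$
These fields have Lipschitz derivative, because $v\mapsto|v|v$ does. Their orbits have drift $2A$, hence slack $\mu$. We have
\begin{equation}\label{tilt}
\begin{gathered}
|W|\leq|W^\pm|\leq\tfrac32|W|,\qquad\|DW^\pm-DW\|\leq2\mu\|DW\|,\\
|{\rm div}\,W^\pm|\leq C|W|\,\|DW\|.
\end{gathered}
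\end{equation}
If $\gamma$ has drift $A$, then
\begin{equation}\label{cross}
\mp\det(W^\pm,\gamma')\geq2A|W|^3-A|W|^2|W^\pm|\geq\tfrac12A|W|^3.
\end{equation}
So, outside $\Fix$, such a curve crosses the orbits of $W^+$ only from left to right, and those of $W^-$ only from right to left.

\begin{lemma}\label{lemonce}
An orbit of $W^\pm$ cannot meet a segment transverse to $W^\pm$ at two different times.
\end{lemma}

\begin{proof}
The arc between two consecutive intersections, closed by a piece of the segment, would be a Jordan curve in $V_{r_1}\setminus\Fix$ along which $W^\pm$ has index $1$. Since $W^\pm$ is homotopic to $W$ outside $\Fix$, this contradicts \eqref{index}.
\end{proof}

The next lemma is the main estimate. The orbits in question may be arbitrarily long, but they can be long only where $DW$ is small.

\begin{lemma}\label{lemlength}
For every compact set $B\subset V_{r_1}$ there is a constant $C_B$ such that every orbit arc $\beta\subset B$ of $W^\pm$ satisfies
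$$\int_\beta\|DW\|\,ds\leq C_B,$$
where $s$ is arc length.
\end{lemma}

\begin{proof}
Cover $B$ by finitely many round disks contained in $V_{r_1}$, and let $Q$ be one of them. Fix a unit vector $e$ and a chord of $Q$ parallel to $e$, parametrized by length. Let $\psi$ be the restriction of $\langle W^\pm,Je\rangle$ to the chord. Then $\psi'=\langle DW^\pm e,Je\rangle$ is bounded and Lipschitz, with constants independent of the chord.

Let $u_1<\dots<u_n$ be points at which $\beta$ crosses the chord transversally. By Lemma \ref{lemonce}, $\psi$ vanishes between any two of them. By Rolle's theorem, $\psi'$ vanishes in $(u_{i-1},u_{i+1})$ for $1<i<n$. Hence $|\psi'(u_i)|\leq C(u_{i+1}-u_{i-1})$ for these $i$, and
$$\sum_{i=1}^n|\psi'(u_i)|\leq C(1+{\rm diam}\,Q).$$
Integrate this inequality over all chords parallel to $e$. If $\tau$ denotes the unit tangent of $\beta$, the area formula gives
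\begin{equation}\label{crofton}
\int_{\beta\cap Q}|\langle DW^\pm e,Je\rangle|\,|\langle\tau,Je\rangle|\,ds\leq C(1+{\rm diam}\,Q)\,{\rm diam}\,Q.
\end{equation}

Now let $e$ run over the four directions with angles $0,\pi/4,\pi/2,3\pi/4$. At each point of $\beta$, at least three of them satisfy $|\langle\tau,Je\rangle|\geq1/3$. These three include an orthogonal pair and a diagonal. So for one of them $|D^2g(e,e)|\geq\|D^2g\|/3$. We have $\langle DWe,Je\rangle=-D^2g(e,e)$ and $\|D^2g\|=\|DW\|$. By \eqref{tilt} and $\mu\leq1/12$, the integrand in \eqref{crofton} is then at least $\|DW\|/18$ for this direction. Summing over the four directions and over the disks finishes the proof.
\end{proof}

\begin{lemma}\label{lemescape}
Let $B\subset V_{r_1}$ be compact. For almost every $z\in B\setminus\Fix$, the $W^\pm$-orbit of $z$ leaves $B$ both in the future and in the past.
\end{lemma}

\begin{proof}
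Let $\psi_t$ be the flow of $W^\pm$. Suppose that the forward orbits of the points of a set $E\subset B\setminus\Fix$ of positive area stay in $B$. Passing to a subset, we may assume that $E\subset\{\psi_t(z):z\in\sigma,\ |t|<1/2\}$ for some transverse segment $\sigma$. By Lemma \ref{lemonce}, the sets $\psi_n(E)\subset B$, $n\geq0$, are pairwise disjoint.

On the other hand, \eqref{tilt} and Lemma \ref{lemlength} show that
$$\int_0^\infty|{\rm div}\,W^\pm(\psi_t(z))|\,dt\leq C\,C_B\qquad\mbox{for } z\in E.$$
So the areas of the sets $\psi_n(E)$ are bounded away from zero. This is impossible since $B$ has finite area. The argument for the past is the same.
\end{proof}

\subsection{Boxes}

\begin{defi}
A \emph{box} is a closed topological disk $B\subset V_{r_1}$ with $\partial B\cap\Fix=\emptyset$, bounded by four arcs. Its \emph{left} and \emph{right sides} are orbit arcs of $W$, with $B$ on their right and on their left, respectively. Its \emph{bottom} and \emph{top} are orthogonal to $W$, which enters $B$ through the bottom and leaves it through the top. The box is \emph{$\theta$-thin} if the length of the top is at most $\theta$ times the minimum of $|W|$ on the top.
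\end{defi}

\begin{lemma}\label{lembox}
For all $r',\theta>0$ there is a $\Gamma$-invariant family of pairwise disjoint $\theta$-thin boxes in $V_{r'}$, finite modulo $\Gamma$, whose interiors cover $\Fix$.
\end{lemma}

\begin{proof}
We may assume that $r'<r_1$ is small. Choose a $\Gamma$-invariant neighbourhood $N\subset V_{r'}$ of $\Fix$ such that $N/\Gamma$ is a compact surface with boundary. By (H2) the components of $N$ are compact. It is enough to treat one component $N_0$ in each $\Gamma$-orbit.

Since $g$ is $C^2$, the compact set $Z=g(\Fix\cap N_0)$ has measure zero \cite{Mo}. Near $\partial N_0$, the level curves of $g$ and their orthogonal trajectories form two transverse foliations. After a small change of $N_0$, its boundary consists of finitely many arcs of leaves, alternately of the two foliations, and the level arcs lie at values outside $Z$.

Cover $Z$ by the interiors of finitely many disjoint intervals $[a,b]$ which contain none of these values, with $a,b\notin Z$ and $b-a\leq\theta\min_{\partial N_0}|W|^2$. Let $B$ be a component of $N_0\cap g^{-1}([a,b])$. Each boundary curve of $B$ consists of level arcs, alternating with some number $n\geq0$ of orthogonal arcs that run between the levels $a$ and $b$. Its $2n$ corners are right angles seen from $B$.

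Along each arc, $W$ makes a constant angle with the tangent. By the theorem of turning tangents, $W$ has index $1-n/2$ along the outer boundary curve of $B$, and index $1+n/2$ along an inner one. By \eqref{index} there is no inner curve, and $n=2$ for the outer one. So $B$ is a box. Its top has length at most $(b-a)/\min_{\partial N_0}|W|$, so it is $\theta$-thin.
\end{proof}

\begin{lemma}\label{lemdev}
There is $\theta>0$ such that, for every $\theta$-thin box $B\subset V_{r_1/2}$, the following holds for all small $\delta>0$. Let $\gamma$ be a curve in $B$ from $u\in\partial B$ to $v\in\partial B$, where $v$ lies on a side or on the top. Assume that $\gamma$ has drift $A$ at all times at which it is outside $V_\delta$. Then $u$ is joined to $v$ by a curve in $V_{r_1}\setminus\Fix$ with slack $2\mu$.
\end{lemma}

\begin{proof}
By \eqref{gronwall} we can choose $\delta_1>0$ so that $\overline{V_{2\delta_1}}\cap\partial B=\emptyset$, and so that a curve with slack $1$ needs more than one unit of time to go from $V_{2\delta_1}$ to $\partial B$. Let $\Sigma=B\cap\partial V_{\delta_1}$.

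The field $W^+$ points into $B$ along the bottom and the right side, and out of $B$ along the top and the left side. For $W^-$ the two sides are exchanged. Call \emph{barrier} an orbit arc of $W^+$ or $W^-$ which crosses $B$ from boundary to boundary and avoids the corners. By Lemma \ref{lemescape}, the barriers of each field are dense in $B\setminus\Fix$.

Around each point of $\Sigma$ take a flow box of $W^+$ contained in $B\cap V_{2\delta_1}\setminus V_{\delta_1/2}$. By \eqref{cross}, its transverse coordinate is monotone along curves with drift $A$, with derivative bounded away from zero. A curve with drift $A$ that passes near the centre stays in the flow box for a definite time afterwards. So it sweeps a transverse interval of definite length.

The same holds for $W^-$. By compactness of $\Sigma$ we can therefore select finitely many barriers with the following property. A curve with drift $A$ which passes through $\Sigma$ meets a selected barrier of each field before it leaves $V_{2\delta_1}\setminus V_{\delta_1/2}$. Take $\delta<\delta_1/2$ so small that the selected barriers miss $\overline{V_\delta}$.

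If $\gamma$ misses $V_\delta$ there is nothing to prove. Otherwise it reaches $\Sigma$ first. So, before entering $V_\delta$, it meets selected barriers $\beta^+$ and $\beta^-$ of the two fields, at points of $V_{2\delta_1}$. There are three cases.
\begin{itemize}
\item \emph{The point $v$ is on the left side.} By \eqref{cross}, once $\gamma$ has met $\beta^+$ it stays in the closed part of $B$ to the right of $\beta^+$. Since $\beta^+$ starts on the bottom or on the right side, this part meets the left side only if $\beta^+$ ends there. In that case it meets it in the arc between the endpoint of $\beta^+$ and the top. We follow $\gamma$ until $\beta^+$, then $\beta^+$ until its endpoint, and then the left side until $v$.

\item \emph{The point $v$ is on the right side.} We do the same with $\beta^-$.

\item \emph{The point $v$ is on the top.} We follow $\gamma$ until $\beta^+$, then $\beta^+$, and then the left side if necessary. This gives a curve $\zeta$ which reaches a point $v'$ of the top at some time $t_1$ and lasts more than one unit of time. On $[t_1-1,t_1]$ we replace it by $\zeta(t)+(t-t_1+1)(v-v')$.
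\end{itemize}
Before the last correction, all these curves have drift $2A$, hence slack $\mu$. In the third case, $|v-v'|\leq\theta|W(v')|\leq C\theta|W(\zeta(t))|$ on $[t_1-1,t_1]$, by \eqref{gronwall}. So the corrected curve lies in $V_{r_1}\setminus\Fix$ and has slack $2\mu$, provided that $\theta$ is small in terms of $F$ and $\mu$.
\end{proof}

The outcome of this section is the following statement. It is all that Section \ref{secproof} needs.

\begin{prop}\label{propchain}
Assume {\rm (H1)} and {\rm (H2)}, and let $z_*\notin\Fix$. Then, for small $\epsilon>0$, no closed $\epsilon$-chain passes through $z_*$.
\end{prop}

\begin{proof}
We make the following choices, in this order.
\begin{itemize}
\item Take $r>0$ so that $z_*\notin V_r$ and the curves of Lemma \ref{lemsteps}(i) that start in $V_r$ lie in $V_{r_1}$.
\item By \eqref{gronwall}, take $r'<\min\{r/2K,r_1/2\}$ so that a curve with slack $1$ needs a time at least $1/\mu$ to go from the complement of $V_{r/2K}$ to $V_{r'}$.
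\item Take boxes in $V_{r'}$ as in Lemma \ref{lembox}, with $\theta$ given by Lemma \ref{lemdev}.
\item Take $\delta$ so that Lemma \ref{lemdev} holds for all of them and their interiors cover $\overline{V_\delta}$. Put $\delta'=\delta/2K$.
\item Take $\epsilon<\delta/2$ so that $\epsilon\leq|W|^2$ on $V_r\setminus V_{\delta'}$, and so that every step of an $\epsilon$-chain which starts outside $V_{\delta'}$ is tame.
\end{itemize}

Suppose that $z_*=z_0,\dots,z_n=z_*$ is an $\epsilon$-chain. Let $z_i,\dots,z_{j-1}$ be a maximal string of consecutive points in $V_r$ which contains a point of $V_{\delta'}$. Then $z_j\notin V_r$. Also $z_{i-1}\notin V_r$, so that $z_i\notin V_{r/2K}$.

For $i\leq l<j$, join $z_l$ to $z_{l+1}$ by a curve with drift $A$ if $z_l\notin V_{\delta'}$. If $z_l\in V_{\delta'}$, join them by a straight segment, which lies in $V_\delta$. We obtain a curve $\gamma$ from $z_i$ to $z_j$ which has drift $A$ whenever it is outside $V_\delta$.

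Consider the maximal time intervals during which $\gamma$ lies in a box, and keep those in which it visits $V_\delta$. They are finitely many and pairwise disjoint. Each starts and ends on the boundary of the box. None ends at an interior point of the bottom, since $\gamma$ crosses the bottom inwards. On each of them we replace $\gamma$ by the curve given by Lemma \ref{lemdev}.

The new curve goes from $z_i$ to $z_j$ in $V_{r_1}\setminus\Fix$ and has slack $2\mu$. It meets $V_{r'}$, so it lasts at least $1/\mu$. By Lemma \ref{lemsteps}(ii) there is a tame chain from $z_i$ to $z_j$. Doing this for every such string, we get a closed tame chain. This contradicts Lemma \ref{lemtame}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{secproof}

We first check that (H2) follows from the hypothesis on the rotation set. Two known results are used. An orientation preserving homeomorphism of the plane leaves invariant each component of the complement of its fixed point set \cite{BK}. For $F\in\cH_0$ and every rational vector in $\inte\rho(F)$, there are $z\in\R^2$, $q\geq1$ and $v\in\Z^2$ such that $F^q(z)=z+v$ and $v/q$ is the given vector \cite{F2}.

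\begin{lemma}\label{lemH2}
If $F\in\cH_k$ and $\rho(F)$ has non-empty interior, then {\rm (H2)} holds.
\end{lemma}

\begin{proof}
Let $k=0$. There are points with $F^{q_i}(z_i)=z_i+v_i$, $i=1,2$, where $v_1,v_2\in\Z^2$ are linearly independent. By \cite{BK}, $z_i$ is joined to $z_i+v_i$ by a path in $\R^2\setminus\Fix$. The integer translates of these two paths form a closed set whose complementary components are bounded. This set misses $V_r$ for small $r$.

Let $k\neq0$. Then $\Fix$ lies in an open horizontal strip of finite height. Since $\rho(F)\neq\{0\}$, there are orbit segments whose vertical displacement is arbitrarily large in absolute value. Translating the initial point by a vertical integer vector, we find two points of one orbit on opposite sides of the strip. By \cite{BK} they are joined by a path in $\R^2\setminus\Fix$. The translates of this path by $\Z\times\{0\}$ cut the strip into bounded pieces, and they miss $V_r$ for small $r$.
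\end{proof}

Let $F$ be as in Theorem \ref{main1} and let $\rho_0$ be rational. Write $\rho_0=v/q$ with $v\in\Z^2$ if $k=0$. If $k\neq0$, write $\rho_0=p/q$ and put $v=(0,p)$. The map $G\mapsto G^q-v$ from $\cH_k$ to $\cH_{qk}$ is continuous, and $\rho(G^q-v)=q(\rho(G)-\rho_0)$. So we may assume that $\rho_0=0$.

Suppose that $0$ is not locked at $F$. Then $F$ is a limit of maps whose rotation sets miss $0$. These maps have no fixed points, so (H1) holds. Lemma \ref{lemH2} gives (H2). Fix $z_*\notin\Fix$ and $\epsilon>0$. We will find a closed $\epsilon$-chain through $z_*$, against Proposition \ref{propchain}.

Since $0$ is not locked, there is also $G\in\cH_k$ within $\epsilon$ of $F$ with $0\in\inte\rho(G)$. Its orbit segments are $\epsilon$-chains for $F$. The torus map induced by $F$ preserves area, hence it is chain transitive. By compactness, any two points of $\T^2$ are joined by an $\epsilon$-chain whose length is bounded independently of the points.

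Assume that $k=0$. Choose three vectors of $\rho(G)$ whose convex hull contains $0$ in its interior, and long orbit segments of $G$ whose mean displacements approximate them. Connect their ends to the projection of $z_*$ by chains of bounded length. We obtain $\epsilon$-chains from $z_*$ to $z_*+v_i$, $i=1,2,3$, where $0$ is in the interior of the convex hull of the vectors $v_i\in\Z^2$. There are positive integers $n_i$ with $\sum n_iv_i=0$. Concatenating integer translates of the three chains gives a closed $\epsilon$-chain through $z_*$.

Assume that $k\neq0$, and let $\hat z$ be the projection of $z_*$ to the cylinder $\R^2/\Gamma$. The induced map of the cylinder commutes with vertical integer translations. The same argument gives $\epsilon$-chains from $\hat z$ to $\hat z+(0,n)$ and to $\hat z-(0,n')$, for some $n,n'\geq1$. Hence, for every $N\in nn'\Z$, there are $\epsilon$-chains from $\hat z$ to $\hat z+(0,N)$ and back.

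A closed $\epsilon$-chain at $\hat z$ lifts to a chain from $z_*$ to $z_*+(s,0)$. The integers $s$ obtained in this way form a non-empty semigroup $S$. Take one such chain, of length $l$ and displacement $s$. Its translate by $(0,N)$ has displacement $s+klN$. Go to $\hat z+(0,N)$, repeat the translated chain many times, and come back. Taking $|N|$ large and using both signs of $N$, we see that $S$ contains a positive and a negative integer. So $0\in S$, which again gives a closed $\epsilon$-chain through $z_*$. This proves Theorem \ref{main1}.

\begin{proof}[Proof of Corollary \ref{coro}]
Consider the sets
$$P=\{t:\rho_0\notin\rho(F_t)\},\qquad P'=\{t:\rho_0\in\inte\rho(F_t)\}.$$
In case (i) they are non-empty, and Theorem \ref{main1} says that their closures are disjoint. By connectedness, some open interval misses both.

In case (ii) we have $0\in\rho(F_t)$ for all $t$. Let $\rho_0$ be a rational number with $\max\rho(F_s)<\rho_0<\max\rho(F_{s'})$. Then $\rho_0>0$, so $P$ and $P'$ are the sets on which $\max\rho(F_t)$ is smaller and larger than $\rho_0$, respectively. If $t\in\overline{P'}$, upper semicontinuity gives $[0,\rho_0]\subset\rho(F_t)$. So Theorem \ref{main1} applies and $t\notin\overline P$. Therefore $\max\rho(F_t)=\rho_0$ on an open interval between $s$ and $s'$. In particular, every interval of parameters contains one on which $\max\rho(F_t)$ is constant.
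\end{proof}

\section{Proof of Theorem \ref{main2}}

We work with the lattice $\Lambda=\{(m,n)\in\Z^2:m+n\mbox{ is even}\}$. We will construct an area-preserving diffeomorphism $F$ of the plane which commutes with $\Lambda$, has the required regularity, and satisfies:
\begin{itemize}
\item[(a)] $F$ does not decrease the height of any point, and it has fixed points.
\item[(b)] There are points $p_\pm$ with $F(p_\pm)=p_\pm+(\pm1,1)$.
\item[(c)] Arbitrarily close to $F$ there are homeomorphisms commuting with $\Lambda$ whose rotation sets contain $0$ in their interior.
\end{itemize}
Since $2\Z^2\subset\Lambda$, the map $z\mapsto F(2z)/2$ belongs to $\cH_0$. By (a) and (b) its rotation set has interior. By (a), after a translation by $(0,\epsilon)$ every rotation vector has second coordinate at least $\epsilon$. Together with (c), this gives Theorem \ref{main2}.

\subsection{Maps defined by generating functions}

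Let $g(X,y)$ be a $C^2$ function on $\R^2$ with $\Lambda$-periodic gradient and $|g_{Xy}|\leq1/2$. Consider the equations
\begin{equation}\label{gen}
x=X+g_y(X,y),\qquad Y=y+g_X(X,y).
\end{equation}
The maps $(X,y)\mapsto(x,y)$ and $(X,y)\mapsto(X,Y)$ are diffeomorphisms of the plane, with the same Jacobian $1+g_{Xy}$. So $F_g(x,y)=(X,Y)$ is an area-preserving diffeomorphism commuting with $\Lambda$. It has one derivative less than $g$, its vertical displacement is $g_X$, and its fixed points are the critical points of $g$.

\subsection{The example}

Consider the tree
$$T=\big(\{0\}\times[-\tfrac1{10},\tfrac85]\big)\cup\big([-\tfrac18,\tfrac18]\times\{0,\tfrac32\}\big).$$
Its translates by $\Lambda$ are pairwise disjoint. Its lower branch, at height $0$, is lower than the upper branch of $T+(\pm1,-1)$, which is at height $1/2$.

\begin{prop}\label{propg}
There are a generating function $g$ and a number $0<\delta<1/20$ with the following properties.
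\begin{itemize}
\item[(i)] $F_g$ is $C^{1,\alpha}$ for every $\alpha<1$, and $C^\infty$ outside four points modulo $\Lambda$.
\item[(ii)] $F_g$ fixes the points of $T+\Lambda$ and strictly increases the height of all other points.
\item[(iii)] $F_g(x,y)=(x,y+\varphi(x))$ for $1/4\leq|x|\leq3/4$, where $\varphi$ is even, $\varphi(1/4)<1/4$ and $\varphi(1/2)=1$.
\item[(iv)] The backward orbits of $a_\pm=(\pm1/20,\delta)$ converge to points of $T$ at height $0$. The forward orbits of $b_\pm=(\pm1/20,3/2-\delta)$ converge to points of $T$ at height $3/2$. Along the orbits of $a_+$ and $b_+$ just mentioned we have $0<x<1/10$, and those of $a_-$ and $b_-$ are their mirror images.
\end{itemize}
\end{prop}

The proposition is proved in Section \ref{secg}. Let us first deduce (a), (b) and (c) from it.

Choose $\xi\in(1/4,1/2)$ with $\varphi(\xi)=1/2-2\delta$. Consider the five horizontal segments joining
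\begin{itemize}
\item $a_\pm$ to $(\pm\xi,\delta)$;
\item $(\pm\xi,1/2-\delta)$ to $b_\mp+(\pm1,-1)=(\pm19/20,1/2-\delta)$;
\item $(-1/2,7/4)$ to $(1/2,7/4)$.
\end{itemize}
These segments and their translates by $\Lambda$ are pairwise disjoint and miss $T+\Lambda$.

Let $h$ be a smooth area-preserving diffeomorphism, commuting with $\Lambda$, which exchanges the endpoints of each segment and is supported in thin neighbourhoods of the segments. Near one segment, it is a compactly supported twist, equal to a half turn on a disk, conjugated by a linear map. By (ii), $F_g$ raises the points that it sends near the segments by a definite amount. We take the neighbourhoods thinner than this amount. We also take them so thin that they miss $T+\Lambda$ and the points of the half-orbits in (iv) other than $a_\pm$ and $b_\pm$. This is possible because the heights of these points modulo $1$ stay away from $\delta$, $1/2-\delta$ and $3/4$.

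Put $F=h\circ F_g$. Then (a) holds, and (b) holds with $p_\pm=(\mp1/2,3/4)$. Moreover, $F$ has the orbits
$$\cdots\mapsto F_g^{-2}(a_\pm)\mapsto F_g^{-1}(a_\pm)\mapsto(\pm\xi,\delta)\mapsto b_\mp+(\pm1,-1)\mapsto\cdots,$$
which converge to a point of $T$ in the past and to a point of $T+(\pm1,-1)$ in the future. The tree $T$ is connected and consists of fixed points. So, for every $\epsilon>0$, a long piece of one of these orbits followed by finitely many points of the tree is an $\epsilon$-chain from a point to its translate by $(\pm1,-1)$. The two chains project to closed chains in $\R^2/\Lambda$. We choose their points on the tree so that all projected points are distinct, and distinct from the projections of $p_\pm$.

We now apply \cite[Lemma 13]{NS}. It states that if $u_1,\dots,u_n$ and $u_1',\dots,u_n'$ are two lists of distinct points of a closed surface with ${\rm dist}(u_i,u_i')<\epsilon'$ and $\epsilon'$ small, then some diffeomorphism $2\pi\epsilon'$-close to the identity sends each $u_i$ to $u_i'$. Composing $F$ with a lift of such a diffeomorphism, we turn both chains into periodic orbits and keep (b). The rotation set of the new map contains $(\pm1,1)$ and positive multiples of $(\pm1,-1)$. So it contains $0$ in its interior, which proves (c).

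\subsection{Proof of Proposition \ref{propg}}\label{secg}

We start with a smooth generating function. Choose a smooth $\Lambda$-periodic function $\Phi\geq0$, even in $x$, such that:
\begin{itemize}
\item its zero set is $T+\Lambda$;
\item $\Phi=x^2(y-y_*)^2$ for $|x|\leq1/10$ and $|y-y_*|\leq1/20$, where $y_*\in\{0,3/2\}$;
\item $\Phi=1$ for $1/4\leq x\leq3/4$, and $\int_0^{1/4}\Phi(s,y)\,ds=1/4$ for all $y$.
\end{itemize}
To get it, take a function with values in $[0,1]$ satisfying all the conditions except the one on the integral. Then add a $y$-dependent multiple of a bump supported in $1/8<|x|<1/4$, and its translates by $\Lambda$.

Fix $0<c<1/4$ with $c|\Phi_y|\leq1/4$. Let $\varphi_0\geq0$ be smooth, even, $1$-periodic and supported in $(1/4,3/4)+\Z$, with $\varphi_0(1/2)=1-c$. Define
$$g_0(X,y)=\int_0^X\big(c\,\Phi(s,y)+\varphi_0(s)\big)\,ds.$$
Since $\int_0^1\Phi(s,y)\,ds=1$ for all $y$, the gradient of $g_0$ is $\Lambda$-periodic. It vanishes on $T$, because $\Phi_y=0$ on the zero set of $\Phi$. Outside $T+\Lambda$ we have $\partial_Xg_0>0$. For $1/4\leq|X|\leq3/4$ we have $\partial_yg_0=0$. So $g_0$ satisfies (ii) and (iii), with $\varphi=c+\varphi_0$. For $|X|\leq1/10$ and $|y-y_*|\leq1/20$,
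\begin{equation}\label{local}
g_0=\tfrac c3X^3(y-y_*)^2.
\end{equation}

Next we prescribe the orbits in (iv). Let $n_0$ be large. For $|n|\geq n_0$ put
$$L_n=\log|n|,\qquad\delta_n=\frac1{|n|L_n^2}.$$
For $n\geq n_0$ let $y_*=3/2$ and $y_n=3/2-\delta_n$. For $n\leq-n_0$ let $y_*=0$ and $y_n=\delta_n$. From now on $n$ runs over the indices with $n\geq n_0$ or $n<-n_0$. Define the abscissae by $x_{\pm n_0}=1/20$ and
\begin{equation}\label{xn}
x_n=x_{n+1}+\tfrac{2c}3x_{n+1}^3(y_n-y_*).
\end{equation}
The series $\sum\delta_n$ converges. So, for $n_0$ large, the $x_n$ lie in $[1/20,1/12]$, increase with $|n|$, and converge as $n\to\pm\infty$. Also $|x_{n+1}-x_n|$ is comparable to $\delta_n$.

Since $y_{n+1}-y_n=(1+o(1))\delta_n^2L_n^2$, the numbers
$$A_n=y_{n+1}-y_n-c\,x_{n+1}^2\delta_n^2$$
satisfy $0<A_n\leq2\delta_n^2L_n^2$. Let $Q_n$ be the square of centre $(x_{n+1},y_n)$ and side $2\ell_n$, where $\ell_n=c_1\delta_n$. If the constant $c_1>0$ is small, these squares are pairwise disjoint, miss $T$, and lie in the region where \eqref{local} holds. Moreover
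\begin{equation}\label{margin}
\partial_Xg_0\geq c_2\delta_n^2\quad\mbox{on }Q_n,
\end{equation}
with $c_2>0$ independent of $n$ and $n_0$.

Let $S:\R\to[-1,1]$ be smooth, odd and non-decreasing, constant on $[1,\infty)$, with $S'(0)=1$. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1,1)$ and equal to $1$ near $0$. With $w_n=\delta_n/L_n^3$, define
$$k_n(X,y)=A_nw_n\,S\Big(\frac{X-x_{n+1}}{w_n}\Big)\,\chi\Big(\frac{X-x_{n+1}}{\ell_n}\Big)\,\chi\Big(\frac{y-y_n}{\ell_n}\Big).$$
This function is supported in $Q_n$, and its gradient at the centre is $(A_n,0)$. It rises steeply and falls slowly:
\begin{equation}\label{saw}
\partial_Xk_n\geq-C\frac{A_nw_n}{\ell_n}\geq-C\frac{\delta_n^2}{L_n}.
\end{equation}
For $n_0$ large we have $w_n\leq\ell_n$, so $|D^jk_n|\leq CA_nw_n^{1-j}$ for $0\leq j\leq3$. In particular
\begin{equation}\label{holder}
|D^2k_n|\leq C\delta_nL_n^5,\qquad|D^3k_n|\leq CL_n^8.
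\end{equation}
By interpolation, $\|k_n\|_{C^{2,\alpha}}\leq C\delta_n^{1-\alpha}L_n^8$, which tends to zero for every $\alpha<1$.

Let $g$ be the sum of $g_0$, of the functions $k_n(X,y)$ and $-k_n(-X,y)$, and of their translates by $\Lambda$. The supports of the bumps are pairwise disjoint and accumulate only at four points modulo $\Lambda$. So $g$ is $C^{2,\alpha}$ for every $\alpha<1$, and smooth outside these points. By \eqref{holder}, $|g_{Xy}|\leq1/2$ if $n_0$ is large. This gives (i).

By \eqref{margin} and \eqref{saw}, for $n_0$ large we still have $g_X>0$ outside $T+\Lambda$, while $\nabla g=0$ on $T+\Lambda$. This gives (ii). The bumps do not affect (iii).

Finally, \eqref{gen}, \eqref{local}, \eqref{xn} and the definition of $A_n$ show that $F_g(x_n,y_n)=(x_{n+1},y_{n+1})$. Since $g$ is odd in $X$, the map $F_g$ commutes with the reflection $(x,y)\mapsto(-x,y)$. This gives (iv) with $\delta=\delta_{n_0}$, and finishes the proof of Proposition \ref{propg} and of Theorem \ref{main2}.

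\end{document}
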